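\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{condition}[theorem]{Condition}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\one{\mathbf{1}}
\def\sm{\setminus}
\def\ud{\overline{d}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Measurable invariant decompositions]{Measurable invariant decompositions with respect to commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_1,\dots,T_n$ be commuting measure preserving transformations of a probability space. We prove that a measurable real function $f$ is a sum of measurable $T_j$-invariant functions $f_j$ if and only if $\Delta_{T_1}\cdots\Delta_{T_n}f=0$. No integrability is assumed, and one can achieve $\mu(|f_j|>Ct)\le C\mu(|f|>t)$ for all $t>0$, with $C$ depending only on $n$. A version for infinite measures gives the decomposition property of $L^p$ for $0<p<1$. We deduce that the sums of measurable periodic functions on $\RR$ with given periods are, up to null sets, exactly the solutions of the difference equation that are bounded outside sets of arbitrarily small density.

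The same method shows that the difference equation is stable for functions with values in any separable metric Abelian group: if it fails with probability $\varepsilon$, then changing the function on a set of measure $C\varepsilon$ yields an exact solution. We also obtain the sharp rate in the near-extremal inverse theorem for the box seminorms of commuting transformations. Finally, we answer a question of Farkas, Harangi, Keleti and R\'ev\'esz by showing that the bounded continuous functions on $\RR^2$ do not have the decomposition property.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Delta_af(x)=f(x+a)-f(x)$. Since these operators commute, a sum $f=f_1+\cdots+f_n$ of $a_j$-periodic functions on $\RR$ solves the equation
\begin{equation}\label{eq:line}
\Delta_{a_1}\cdots\Delta_{a_n}f=0.
\end{equation}
The periodic decomposition problem, which goes back to I.~Z.~Ruzsa, asks which solutions arise in this way; see the survey \cite{FR}. The answer depends on what is required of the summands. For instance, $f(x)=x$ is the sum of a $1$-periodic and a $\sqrt2$-periodic function, but these cannot be measurable.

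For arbitrary summands the problem was solved by Farkas, Harangi, Keleti and R\'ev\'esz \cite{FHKR}, who supplemented \eqref{eq:line} with finitely many similar equations. For continuous summands it was solved by Laczkovich and R\'ev\'esz \cite{LR89}: the sums are the bounded continuous solutions of \eqref{eq:line}. The measurable case lies properly between the two. As noted in \cite{FHKR}, the equations found there do not guarantee a measurable decomposition, while Keleti \cite{Keleti} constructed a continuous function with a measurable but no continuous decomposition. This paper treats the measurable case.

The natural framework is that of commuting maps $T_1,\dots,T_n$ of a measure space $(X,\mu)$. Put $\Delta_Tf=f\circ T-f$. A class of functions has the \emph{decomposition property} if each of its members with
\begin{equation}\label{eq:abstract}
\Delta_{T_1}\cdots\Delta_{T_n}f=0
\end{equation}
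is a sum of $T_j$-invariant members of the class. Laczkovich and R\'ev\'esz \cite{LR90} proved that $L^p(\mu)$ has this property for $1\le p<\infty$ whenever $\mu(T_j^{-1}Y)\le\mu(Y)$ for all measurable $Y$. Here, as in the results on bounded functions in \cite{LR90,Gajda,Farkas}, the summands are obtained by averaging $f$ along orbits. Without integrability these averages need not exist.

For general measurable functions on a probability space we know of two earlier results. The case $n=2$ follows from Schmidt's theorem that a tight cocycle is a coboundary \cite{Schmidt,MS}. The case of translations of a compact Abelian group, for all $n$, is due to Austin \cite[Corollary A$''$]{Austin}. He derives it from an extensive theory built on the measurable cohomology of compact groups, and remarks that he does not see a proof avoiding this machinery.

We prove that \emph{the class of all measurable functions on a probability space has the decomposition property with respect to arbitrary commuting measure preserving transformations} (Theorem~\ref{th:main}). Moreover, a single decomposition satisfies the best possible estimate for the distribution functions at all levels. The theorem also covers infinite measures, and it extends the result of Laczkovich and R\'ev\'esz to all $p>0$ (Corollary~\ref{cor:Lp}). On the real line it leads to a characterization of the sums of measurable periodic functions (Theorem~\ref{th:line}): the boundedness required in the continuous case is replaced by boundedness outside sets of arbitrarily small density.

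The main step of the proof averages only the indicator of the set where $f$ is large, and never $f$ itself. It therefore applies to group valued functions, and also to functions that satisfy the equation only approximately. In Section~\ref{sec:appl} we show that the equation is stable with a linear bound, for every measure preserving system and every separable metric Abelian group of values (Theorem~\ref{th:stab}). This gives the sharp rate of approximation for functions with nearly maximal box seminorm (Corollary~\ref{cor:box}). Such inverse theorems were proved by Eisner and Tao \cite{ET} for the Gowers--Host--Kra seminorms, where all directions coincide, with an unspecified polynomial rate, and in qualitative form by Austin \cite{Austin} for different directions in a compact Abelian group. We also extend to all ergodic systems, with an explicit constant, Austin's theorem that small solutions are sums of solutions of lower order equations (Corollary~\ref{cor:small}).

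Several ingredients have antecedents. Freezing a base point is the usual way to solve the equation on a product space; see \cite[Example 1.4]{Austin}. Repairing a function by means of the equation it nearly satisfies is the idea of self-correction \cite{BLR,AKKLR}. Our treatment of exceptional sets in order of decreasing dimension resembles arguments for high-dimensional expanders \cite{KKL,EK}. The passage from one level to all levels is modelled on the fundamental lemma of real interpolation; cf.\ \cite{Cwikel}.

We end with a question from the introduction of \cite{FHKR}: do the bounded continuous functions on every locally compact group have the decomposition property? The answer is negative already for $\RR^2$ (Proposition~\ref{prop:BC}).

\section{Characterization of existence of measurable decompositions}

To include translations by whole subgroups, we replace each transformation by a commutative semigroup of transformations.

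\begin{notation}
Let $[n]=\{1,\dots,n\}$, $N=2^n$, and $e^c=[n]\sm e$ for $e\subseteq[n]$. Let $\Gamma_1,\dots,\Gamma_n$ be commutative additive semigroups with zero, and $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$. For $u\in\Gamma$ we obtain $u_e\in\Gamma$ by replacing the coordinates outside $e$ by $0$, and we write $u_j$ for $u_{\{j\}}$. The letter $C$ stands for positive constants that depend only on $n$ and may change from one occurrence to the next.
\end{notation}

The following is assumed throughout.

\begin{condition}\label{cond:action}
The semigroup $\Gamma$ acts on a measure space $(X,\mu)$ by measurable maps $T^u$, with $T^0=\mathrm{Id}$ and $T^{u+v}=T^uT^v$, and $\mu((T^u)^{-1}Y)\le\mu(Y)$ for all $u\in\Gamma$ and all measurable $Y$.
\end{condition}

If $\mu$ is finite, this means that the maps are measure preserving. Unless stated otherwise, functions are measurable, and equalities and inequalities between them are understood almost everywhere. We write $T^uf=f\circ T^u$ and
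\[
D^e_u=\prod_{j\in e}(I-T^{u_j})=\sum_{\omega\subseteq e}(-1)^{|\omega|}T^{u_\omega},\qquad D_u=D_u^{[n]},\qquad D_u^\emptyset=I.
\]
A function $f$ is \emph{$e$-invariant} if $T^{u_e}f=f$ for every $u\in\Gamma$, and a set is $e$-invariant if its indicator is. We call $f$ an \emph{$e$-solution} if $D^e_uf=0$ for every $u\in\Gamma$, and a \emph{solution} if this holds for $e=[n]$. Every $e$-solution is a solution. Finally, $\lambda_f(t)=\mu(|f|>t)$.

Commuting maps $T_1,\dots,T_n$ correspond to $\Gamma_j=\{0,1,2,\dots\}$. As $I-T_j^k$ is a multiple of $I-T_j$, the solutions are then the functions satisfying \eqref{eq:abstract}.

\begin{theorem}\label{th:main}
Let $f:X\to\RR$ be measurable, with $\lambda_f(t)<\infty$ for all $t>0$. Then $f=f_1+\cdots+f_n$ with measurable $\{j\}$-invariant functions $f_j$ if and only if $f$ is a solution. In this case the summands can be chosen so that
\begin{equation}\label{eq:distr}
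\lambda_{f_j}(Ct)\le C\lambda_f(t)\qquad\text{for all $t>0$ and $j=1,\dots,n$}.
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[1)]
\item For finite $\mu$ the hypothesis on $\lambda_f$ is void. For infinite $\mu$ it cannot be omitted, as $f(x)=x$ on $\RR$ shows.
\item Every decomposition satisfies $\lambda_f(nt)\le\sum_j\lambda_{f_j}(t)$, so \eqref{eq:distr} is optimal up to the constant. Our constants are explicit but very large.
\end{enumerate}
\end{remark}

Multiplying \eqref{eq:distr} by $pt^{p-1}$ and integrating gives the following. The same argument applies to the weak $L^p$ and Lorentz spaces.

\begin{corollary}\label{cor:Lp}
For every $0<p<\infty$, each solution $f\in L^p(\mu)$ is a sum of $\{j\}$-invariant functions with $\|f_j\|_p^p\le C^{1+p}\|f\|_p^p$.
\end{corollary}

For invertible maps we can dispose of the exceptional null sets. It turns out that on a finite measure space, unlike on $\RR$, measurability of the summands costs nothing. Thus the criterion of \cite[Theorem 2.3]{FHKR} also decides the existence of measurable decompositions.

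\begin{corollary}\label{cor:everywhere}
Let $T_1,\dots,T_n$ be commuting invertible measure preserving transformations of a complete finite measure space, with measurable inverses. If a measurable function is a sum of $T_j$-invariant functions, then it is a sum of measurable $T_j$-invariant functions. Here all identities are meant to hold everywhere.
\end{corollary}

\begin{proof}
The function satisfies \eqref{eq:abstract}, so Theorem~\ref{th:main} gives a measurable decomposition valid outside a null set. The images of this set under the countable group $\langle T_1,\dots,T_n\rangle$ form an invariant null set. On this set use the given decomposition.
\end{proof}

For a measurable $Y\subseteq\RR$ let $\ud(Y)=\limsup_{R\to\infty}|Y\cap[-R,R]|/(2R)$. We call a measurable $f:\RR\to\RR$ \emph{tight} if $\ud(|f|>t)\to0$ as $t\to\infty$. Measurable periodic functions and their sums are tight, as observed in \cite[Section 1]{FR}. In Section~\ref{sec:appl} we prove that there is no further obstruction.

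\begin{theorem}\label{th:line}
Let $a_1,\dots,a_n>0$ and let $f:\RR\to\RR$ be Lebesgue measurable.
\begin{enumerate}[a)]
\item The function $f$ is almost everywhere equal to a sum of measurable $a_j$-periodic functions if and only if it is tight and satisfies \eqref{eq:line} almost everywhere.
\item It is everywhere equal to such a sum if and only if it is tight and $\Delta_{b_1}\cdots\Delta_{b_k}f=0$ everywhere whenever $b_1,\dots,b_k$ are the least common multiples of the blocks of a partition of the periods into blocks of commensurable numbers.
\end{enumerate}
\end{theorem}

\section{The proof of Theorem~\ref{th:main}}

Necessity is clear, because $D_u$ annihilates each $\{j\}$-invariant function. For sufficiency we first show that a solution can be made bounded by subtracting solutions with small support. With Section~\ref{sec:appl} in mind, we carry out this step for functions with values in an Abelian group $A$ equipped with a separable translation invariant metric. We write $|a|$ for the distance of $a\in A$ from $0$, and $\one_Bf$ for the function equal to $f$ on $B$ and to $0$ elsewhere.

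We begin by recalling the averaging operators. Being commutative, $\Gamma$ has an invariant mean $m$; we fix one and write $m_u$ to indicate the variable. For a bounded family $(h_u)_{u\in\Gamma}$ in the real space $L^2(\mu)$, define $M_uh_u\in L^2(\mu)$ by
\[
\langle M_uh_u,\psi\rangle=m_u\langle h_u,\psi\rangle\qquad(\psi\in L^2(\mu)).
\]
This operation is linear, preserves inequalities, and satisfies $M_uh_{u+v}=M_uh_u$. It commutes with every bounded operator on $L^2(\mu)$, in particular with each $T^v$ and with multiplication by indicators. Put
\[
E_eh=M_uT^{u_e}h .
\]
The operator $E_e$ fixes the $e$-invariant functions and annihilates all functions $h-T^{v_e}h$. The $T^v$ are contractions of $L^2(\mu)$, and a Hilbert space contraction has the same fixed vectors as its adjoint. Hence $E_e$ is the orthogonal projection onto the $e$-invariant functions. By its definition it is positive, does not increase the $L^1$ and $L^\infty$ norms, and commutes with every $T^v$, hence with every $E_d$. Thus
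\begin{equation}\label{eq:E}
E_\emptyset=I,\qquad E_dE_e=E_{d\cup e},\qquad E_e(\one_Bh)=\one_BE_eh\quad\text{for $e$-invariant $B$}.
\end{equation}

Now let $e\subseteq[n]$, and let $B$ be a set of finite measure, partitioned into $e$-invariant sets $B^u$ indexed by the elements $u$ of a countable subset of $\Gamma$. For $f:X\to A$ put
\begin{equation}\label{eq:corr}
g=\sum_u\one_{B^u}D_u^{e^c}f,\qquad f'=f-g.
\end{equation}
We say that $f'$ arises from $f$ by an \emph{$e$-correction on $B$}. Outside $B$ we have $f'=f$, whereas
\begin{equation}\label{eq:onB}
f'=-{\sum_\omega}'(-1)^{|\omega|}T^{u_\omega}f\qquad\text{on }B^u .
\end{equation}
Here and below $\sum'_\omega$ runs over the nonempty subsets $\omega$ of $e^c$, so it has at most $N-1$ terms. Since the $B^u$ are $e$-invariant,
\begin{equation}\label{eq:Deg}
D^e_vg=\sum_u\one_{B^u}D_v^eD_u^{e^c}f\qquad(v\in\Gamma).
\end{equation}
In particular, if $f$ is a solution, then $g$ is an $e$-solution and $f'$ is again a solution.

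We shall use corrections to remove two different kinds of irregularity, and the following notion covers both. A \emph{defect} is a rule assigning to each $f:X\to A$ and $t\ge0$ a function $\Phi(f,t):X\to[0,1]$ in such a way that, for every $e$ and every $e$-correction,
\begin{equation}\label{eq:defect}
\Phi(f',Nt)\le\one_{X\sm B}\Phi(f,t)+\sum_u\one_{B^u}{\sum_\omega}'T^{u_\omega}\Phi(f,t)+{\sum_\omega}'E_\omega\one_B .
\end{equation}
By \eqref{eq:onB}, the rule $\Phi(f,t)=\one_{\{|f|>t\}}$ is a defect; the last sum is not even needed for it.

Define the numbers
\[
\eta_N=\frac1{2N},\qquad\eta_{i-1}=\Bigl(\frac{\eta_i}{2N}\Bigr)^2\quad(2\le i\le N).
\]
Explicitly, $\eta_1=(2N)^{2-3\cdot2^{N-1}}$.

\begin{lemma}\label{lem:sweep}
Let $\Phi$ be a defect, and suppose that $\varepsilon=\int\Phi(f,t)\,d\mu<\infty$. Then one can apply to $f$ a sequence of $N$ corrections, one $e$-correction on a set $B_e$ for each $e\subseteq[n]$, such that $\mu(B_e)\le C\varepsilon$ and the resulting function $f^*$ satisfies
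\[
\Phi(f^*,N^Nt)\le\frac1{2N}.
\]
The first correction is made on $B_{[n]}=\{E_{[n]}\Phi(f,t)>\eta_1\}$.
\end{lemma}

\begin{proof}
List the subsets of $[n]$ as $e_1=[n],e_2,\dots,e_N=\emptyset$ in order of nonincreasing cardinality. The $i$th step will be an $e_i$-correction, with result $f^{(i)}$. Writing $\varphi_i=\Phi(f^{(i)},N^it)$, we shall achieve
\begin{equation}\label{eq:ind}
\int\varphi_i\,d\mu\le C\varepsilon,\qquad E_{e_l}\varphi_i\le\eta_i\quad\text{for all }l\le i .
\end{equation}
For $i=N$ this gives the assertion, because $E_\emptyset=I$.

In the first step we use the set $B_{[n]}$ of the statement, with the trivial partition. Its measure is at most $\varepsilon/\eta_1$. The primed sums are empty, so $\varphi_1\le\one_{X\sm B_{[n]}}\Phi(f,t)$, and \eqref{eq:ind} follows from \eqref{eq:E}.

Let $i\ge2$. Write $e=e_i$, $\varphi=\varphi_{i-1}$ and $\delta=\eta_i/(2N)$, so that $\eta_{i-1}=\delta^2$ and $N\delta\le1$. Put
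\[
B=B_e=\{E_e\varphi>\delta\}.
\]
This set is $e$-invariant, and $\mu(B)\le\delta^{-1}\int\varphi\,d\mu\le C\varepsilon$. If $d\not\subseteq e$, then $d\cup e$ precedes $e$ in the list. Therefore
\begin{equation}\label{eq:thin}
E_d\one_B=E_{d\cup e}\one_B\le\delta^{-1}E_{d\cup e}\varphi\le\delta\qquad(d\not\subseteq e).
\end{equation}

Next we choose the partition. The functions $h_u=\sum'_\omega T^{u_\omega}E_e\varphi$ are $e$-invariant, and
\[
M_uh_u={\sum_\omega}'E_{\omega\cup e}\varphi\le(N-1)\delta^2 .
\]
Take countably many of the sets $B\cap\{h_u<N\delta^2\}$ whose union has maximal measure. On the remaining part of $B$ we have $h_u\ge N\delta^2$ for every $u$, hence $M_uh_u\ge N\delta^2$. So this part is a null set. Making the chosen sets disjoint, we obtain a partition of $B$ into $e$-invariant sets $B^u$ with $h_u<N\delta^2\le\delta$ on $B^u$. Let $f^{(i)}$ be the corresponding $e$-correction of $f^{(i-1)}$.

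Apply $E_e$ to \eqref{eq:defect}. By \eqref{eq:E} and \eqref{eq:thin},
\[
E_e\varphi_i\le\one_{X\sm B}E_e\varphi+\sum_u\one_{B^u}h_u+(N-1)\delta\le N\delta\le\eta_i .
\]
For the other conditions we use $\varphi_i\le1$ on $B$ and \eqref{eq:defect} outside $B$, which give
\[
\varphi_i\le\varphi+\one_B+{\sum_\omega}'E_\omega\one_B .
\]
Hence $\int\varphi_i\,d\mu\le\int\varphi\,d\mu+N\mu(B)\le C\varepsilon$. If $l<i$, then $e_l\not\subseteq e$, so \eqref{eq:thin} yields
\[
E_{e_l}\varphi_i\le\delta^2+\delta+(N-1)\delta\le\eta_i .
\]
This proves \eqref{eq:ind}. As there are only $N$ steps, the constants depend only on $n$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $f:X\to A$ be a solution, and let $t\ge0$ with $\lambda_f(t)<\infty$. Then
\[
f=b+\sum_{\emptyset\ne e\subseteq[n]}g_e,
\]
where $b$ is a solution with $|b|\le N^Nt$, and $g_e$ is an $e$-solution vanishing outside an $e$-invariant set $B_e$ of measure at most $C\lambda_f(t)$. Moreover, $B_{[n]}=\{E_{[n]}\one_{\{|f|>t\}}>\eta_1\}$, and if $f$ is bounded, then $\|g_e\|_\infty\le C\|f\|_\infty$.
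\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sweep} with $\Phi(f,t)=\one_{\{|f|>t\}}$. Let $b=f^*$, and let $g_e$ be the function subtracted in the $e$-correction. By \eqref{eq:Deg} all intermediate functions are solutions and $g_e$ is an $e$-solution; in particular $g_\emptyset=0$. The indicator of $\{|b|>N^Nt\}$ is at most $1/(2N)$, so it vanishes. Finally, in \eqref{eq:corr} both $\|g\|_\infty$ and $\|f'\|_\infty$ are at most $N\|f\|_\infty$.
\end{proof}

For the rest of this section $A=\RR$. The usual averaging argument decomposes bounded solutions, but it may enlarge their support. The proposition allows us to prevent this.

\begin{lemma}\label{lem:bounded}
Let $h$ be a bounded real solution with $\mu(h\ne0)<\infty$. Then $h=h_1+\cdots+h_n$ with $\{j\}$-invariant $h_j$ such that
\[
\|h_j\|_\infty\le C\|h\|_\infty,\qquad\mu(h_j\ne0)\le C\mu(h\ne0).
\]
\end{lemma}

\begin{proof}
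Proposition~\ref{prop:split} with $t=0$ gives $h=\sum_eg_e$, with $g_e\in L^2(\mu)$. Applying $M_u$ to $D^e_ug_e=0$, we get $\prod_{j\in e}(I-E_{\{j\}})g_e=0$. Consequently
\[
g_e=\sum_{j\in e}E_{\{j\}}\prod_{i\in e,\ i<j}(I-E_{\{i\}})g_e .
\]
The $j$th term is $\{j\}$-invariant and bounded by $N\|g_e\|_\infty$. By \eqref{eq:E} it vanishes outside $B_e$. It remains to sum over $e$.
\end{proof}

\begin{proof}[Proof of the sufficiency and of \eqref{eq:distr} in Theorem~\ref{th:main}]
For $i\in\ZZ$ put $\lambda_i=\lambda_f(2^i)$. This sequence is finite, nonincreasing, and tends to $0$ as $i\to\infty$. Divide $\ZZ$ into classes according to which of the sets $\{0\}$ and $(2^{k-1},2^k]$, $k\in\ZZ$, contains $\lambda_i$. The classes are intervals of integers.

We choose solutions $b_i$, depending only on the class of $i$, such that
\begin{equation}\label{eq:bi}
|b_i|\le C2^i,\qquad\mu(f\ne b_i)\le C\lambda_i .
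\end{equation}
If the class has a least element $i_0$, take the function $b$ given by Proposition~\ref{prop:split} for $t=2^{i_0}$. It works for all $i$ in the class, since $2^{i_0}\le2^i$ and $\lambda_{i_0}\le2\lambda_i$. If the class has no least element, then $\mu(f\ne0)=\lim_{l\to-\infty}\lambda_l\le2\lambda_i$ for all $i$ in the class, and we take $b_i=0$.

Let $J$ be the set of integers that are largest in their class. Since $J$ meets each class at most once,
\begin{equation}\label{eq:geom}
\sum_{i\in J,\ i\ge k}\lambda_i\le4\lambda_k\qquad(k\in\ZZ).
\end{equation}
The solution $b_{i+1}-b_i$ is zero for $i\notin J$. By \eqref{eq:bi} and Lemma~\ref{lem:bounded} we can write $b_{i+1}-b_i=\sum_{j=1}^nh_{i,j}$, where $h_{i,j}$ is $\{j\}$-invariant, $h_{i,j}=0$ for $i\notin J$, and
\[
|h_{i,j}|\le C2^i,\qquad\mu(h_{i,j}\ne0)\le C\lambda_i .
\]
Define $f_j=\sum_{i\in\ZZ}h_{i,j}$. The part of the series with $i<0$ converges uniformly. By \eqref{eq:geom} and the Borel--Cantelli lemma, at almost every point only finitely many terms with $i\ge0$ are nonzero. So $f_j$ is a well defined $\{j\}$-invariant function, and \eqref{eq:bi} gives
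\[
f_1+\cdots+f_n=\lim_{i\to\infty}(b_i-b_{-i})=f .
\]
Finally, given $t>0$, choose $k$ with $t\le2^k<2t$. The terms of $f_j$ with $i<k$ contribute at most $C2^k\le Ct$ in absolute value. By \eqref{eq:geom}, all other terms vanish outside a set of measure at most $C\lambda_k\le C\lambda_f(t)$. This proves \eqref{eq:distr}.
\end{proof}

\section{Generalizations and applications}\label{sec:appl}

We first turn to approximate solutions. Up to and including Corollary~\ref{cor:small}, $\mu$ is a probability measure. The mean $m$ may be any invariant mean. If the $\Gamma_j$ are compact groups, then on continuous functions it agrees with the Haar integral.

\begin{theorem}\label{th:stab}
Let $A$ be an Abelian group with a separable invariant metric, let $f:X\to A$ be measurable, and let $t\ge0$. Put $\varepsilon=m_u\,\mu(|D_uf|>t)$. Then there is $f^*:X\to A$ with
\[
\mu(f\ne f^*)\le C\varepsilon\qquad\text{and}\qquad|D_uf^*|\le N^{N+1}t\quad\text{for every }u\in\Gamma .
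\]
In particular, $f$ agrees with an exact solution outside a set of measure at most $C\,m_u\,\mu(D_uf\ne0)$.
\end{theorem}

Conversely, if $P$ is a solution, then $\mu(D_uf\ne0)\le N\mu(f\ne P)$. So the linear dependence in the last assertion is optimal.

\begin{proof}
For $a\subseteq[n]$ and $u,w\in\Gamma$, multiply the identities
\[
I-T^{u_j}=(I-T^{w_j+u_j})-T^{u_j}(I-T^{w_j})\qquad(j\in a)
\]
to obtain
\begin{equation}\label{eq:cocycle}
D^a_u=\sum_{\omega\subseteq a}(-1)^{|\omega|}T^{u_\omega}D^a_{w+u_{a\sm\omega}} .
\end{equation}
We claim that
\[
\Phi(f,t)=M_v\one_{\{|D_vf|>t\}}
\]
is a defect. Consider an $e$-correction \eqref{eq:corr} and put $a=e^c$. For $v\in\Gamma$ let $r_v=\sum'_\omega T^{v_\omega}\one_B$, so that $M_vr_v=\sum'_\omega E_\omega\one_B$. By \eqref{eq:Deg} the function $D^e_vg$ vanishes outside $B$. Hence $D_vg=D^a_vD^e_vg$ equals $D^e_vg$ wherever $r_v=0$. In other words,
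\begin{equation}\label{eq:newdiff}
D_vf'=D_vf-\sum_u\one_{B^u}D^e_vD^a_uf\qquad\text{on }\{r_v=0\}.
\end{equation}
Outside $B$ it follows that $\one_{\{|D_vf'|>Nt\}}\le\one_{\{|D_vf|>t\}}+r_v$. Applying $M_v$ gives \eqref{eq:defect} there.

On $B^u$ we substitute $v=w+u_a$. Multiply \eqref{eq:cocycle} by $D^e_v=D^e_w$. The term with $\omega=\emptyset$ becomes $D_v$, so \eqref{eq:newdiff} reads
\[
D_vf'=-{\sum_\omega}'(-1)^{|\omega|}T^{u_\omega}D_{w+u_{a\sm\omega}}f\qquad\text{on }B^u\cap\{r_v=0\}.
\]
Thus on $B^u$ we have
\[
\one_{\{|D_{w+u_a}f'|>Nt\}}\le{\sum_\omega}'T^{u_\omega}\one_{\{|D_{w+u_{a\sm\omega}}f|>t\}}+r_{w+u_a}.
\]
Applying $M_w$ and using its invariance, we get \eqref{eq:defect} on $B^u$. This proves the claim.

Since $\int\Phi(f,t)\,d\mu=\varepsilon$, Lemma~\ref{lem:sweep} provides $f^*$ with $\mu(f\ne f^*)\le C\varepsilon$ and $\Phi(f^*,s)\le1/(2N)$, where $s=N^Nt$. For any fixed $u$, identity \eqref{eq:cocycle} with $a=[n]$ gives
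\[
\one_{\{|D_uf^*|>Ns\}}\le\sum_{\omega\subseteq[n]}T^{u_\omega}\one_{\{|D_{w+u_{\omega^c}}f^*|>s\}} .
\]
Applying $M_w$, we see that the left side is at most $1/2$. So it vanishes.
\end{proof}

For the line and the circle, the remaining uniform error can be removed by averaging. On $\RR/\ZZ$ we let $|x|$ be the distance to the nearest integer, and we put $\tau=N^{-N-3}$.

\begin{corollary}\label{cor:RT}\hfill
\begin{enumerate}[a)]
\item For every $f:X\to\RR$ and $t\ge0$ there are $\{j\}$-invariant functions $f_j$ with
\[
\mu\bigl(|f-f_1-\cdots-f_n|>Ct\bigr)\le C\,m_u\,\mu(|D_uf|>t).
\]
\item For every $f:X\to\RR/\ZZ$ there is a solution $P:X\to\RR/\ZZ$ with
\[
\|f-P\|_2^2\le C\,m_u\|D_uf\|_2^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
a) Take $f^*$ from Theorem~\ref{th:stab} and put $c_u=D_uf^*$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:cu}
c_u=\sum_{\omega\subseteq[n]}(-1)^{|\omega|}T^{u_\omega}c_{w+u_{\omega^c}} .
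\end{equation}
Applying $M_w$ gives $c_u=D_uh$, where $h=M_wc_w$ satisfies $|h|\le N^{N+1}t$. So $f^*-h$ is a solution, and Theorem~\ref{th:main} decomposes it.

b) Let $\sigma=m_u\|D_uf\|_2^2$. Theorem~\ref{th:stab} with $t=\tau$ and Chebyshev's inequality give $f^*$ with $\mu(f\ne f^*)\le C\sigma$ and $|D_uf^*|\le N^{-2}$. Let $c_u$ be the real representative of $D_uf^*$ with $|c_u|\le N^{-2}$. The two sides of \eqref{eq:cu} differ by an integer of modulus at most $(N+1)N^{-2}<1$, so they are equal. As before $c_u=D_uh$ with $h=M_wc_w$, and $P=f^*-h\pmod 1$ is a solution. By the Cauchy--Schwarz inequality,
\[
\|h\|_2^2\le m_w\|c_w\|_2^2\le\sigma+N\mu(f\ne f^*)\le C\sigma .
\]
Since also $\|f-f^*\|_2^2\le C\sigma$, the assertion follows.
\end{proof}

For a bounded $F:X\to\CC$ define
\[
\Lambda(F)=m_u\int\prod_{\omega\subseteq[n]}\mathcal C^{|\omega|}T^{u_\omega}F\,d\mu,
\]
where $\mathcal C$ is complex conjugation. For commuting transformations, with $m$ extending the iterated Ces\`aro limit, $\Lambda(F)^{1/N}$ is Host's box seminorm \cite{Host}. For closed subgroups $\Gamma_j$ of a compact Abelian group it is the directional Gowers norm studied in \cite{Austin}.

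\begin{corollary}\label{cor:box}
If $|F|\le1$ and $\re\Lambda(F)\ge1-\varepsilon$, then there is a solution $P:X\to\RR/\ZZ$ with
\[
\|F-\exp(2\pi iP)\|_2^2\le C\varepsilon .
\]
Conversely, if $|F|=1$, then $1-\re\Lambda(F)\le C\|F-\exp(2\pi iP)\|_2^2$ for every solution $P$.
\end{corollary}

\begin{proof}
Write $F=|F|G$ with $G=\exp(2\pi if)$ and $f:X\to\RR/\ZZ$. Since $|\Lambda(F)|\le\int|F|\,d\mu$, we have $\|F-G\|_2^2\le\|F-G\|_1\le\varepsilon$. Hence
\[
m_u\int(1-\cos2\pi D_uf)\,d\mu=1-\re\Lambda(G)\le(N+1)\varepsilon .
\]
On $\RR/\ZZ$, both $1-\cos2\pi x$ and $|\exp(2\pi ix)-1|^2$ are comparable to $|x|^2$. So the first assertion follows from Corollary~\ref{cor:RT}\,b). The second follows from $\|D_uf\|_2=\|D_u(f-P)\|_2\le N\|f-P\|_2$.
\end{proof}

Theorem~\ref{th:main} fails for integer valued and for circle valued functions; see the examples in \cite[Section 1.1]{Austin}. Following Austin, call a solution \emph{degenerate} if it is a sum of $e$-solutions with $e\ne[n]$. He proved that, on a compact Abelian group generated by the $\Gamma_j$, all sufficiently small solutions with values in an Abelian Lie group are degenerate. This is the top degree case of \cite[Theorems A and A$'$]{Austin}, where the uniform threshold comes from a compactness argument and is not explicit. Proposition~\ref{prop:split} gives the following.

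\begin{corollary}\label{cor:small}
Suppose that the action of $\Gamma$ is ergodic, and let $f:X\to A$ be a solution. If $\mu(f\ne0)\le\eta_1$, then $f$ is degenerate. If $A=\RR/\ZZ$ and $n\ge2$, then it suffices that $\mu(|f|>\tau)\le\eta_1$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:split} with $t=0$ or $t=\tau$, respectively. By ergodicity $E_{[n]}\one_{\{|f|>t\}}$ is the constant $\lambda_f(t)\le\eta_1$, so $g_{[n]}=0$. In the first case $b=0$. In the second, $b$ has a real representative bounded by $N^{-3}$. Its differences $D_u$ are integers of modulus less than $1$, so it is a real solution. By Theorem~\ref{th:main} it is a sum of $\{j\}$-solutions.
\end{proof}

We now return to the real line. We need the coboundary theorem of Schmidt \cite{Schmidt,MS}. As our transformation need not be ergodic, we include a proof, which is the usual median argument.

\begin{lemma}\label{lem:schmidt}
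Let $T$ be an invertible measure preserving transformation of a probability space $(K,\nu)$, let $G:K\to\RR$ be measurable, and put $S_k=\sum_{l<k}T^lG$ for $k\ge0$. If $\sup_k\nu(|S_k|>t)\to0$ as $t\to\infty$, then $G=TF-F$ for some measurable $F:K\to\RR$.
\end{lemma}

\begin{proof}
Using an invariant mean in $k$, put $\Psi(h)=M_k\one_{\{S_k>h\}}$ for measurable $h:K\to\RR$. The restriction of $\Psi(h)$ to any set depends only on the restriction of $h$ to that set, and is nonincreasing in it. Let $\mathcal H=\{h:\Psi(h)\le1/2\}$. By hypothesis, $\Psi(t)\downarrow0$ and $\Psi(-t)\uparrow1$ as $t\to\infty$ through the integers. The first relation shows that $\mathcal H$ contains an integer valued function. The second shows that the essential infimum $h_0$ of $\mathcal H$ is finite almost everywhere.

From $S_{k+1}=G+TS_k$ we get $\Psi(G+Th)=T\Psi(h)$. So the order preserving bijection $h\mapsto G+Th$ maps $\mathcal H$ onto itself, and therefore fixes $h_0$. Take $F=-h_0$.
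\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
Only sufficiency remains to be shown. Let $\iota:\RR\to\prod_j\RR/a_j\ZZ$ be the diagonal homomorphism. Let $K$ be the closure of its image, with Haar probability measure $\nu$ and coordinate maps $\pi_j:K\to\RR/a_j\ZZ$. We regard $a_j$-periodic functions as functions on $\RR/a_j\ZZ$. For a tuple $h=(h_1,\dots,h_n)$ of such functions, which we may take to be Borel, put
\[
h^\RR=\sum_jh_j\quad\text{on }\RR,\qquad h^K=\sum_jh_j\circ\pi_j\quad\text{on }K .
\]
We use three facts.

(i) \emph{We have $\nu(|h^K|>t)\le\ud(|h^\RR|>t)$.} For continuous $h_j$ this follows from the equidistribution of $\iota(\RR)$ in $K$. In general, by Luzin's theorem, each $h_j$ can be made continuous by changing it on a set of relative measure less than $\varepsilon$. This changes each side by at most $n\varepsilon$.

(ii) \emph{If $h^K=0$ almost everywhere, then $h^\RR=0$ almost everywhere.} By Fubini's theorem, almost every $y\in K$ has the property that $\sum_jh_j(x+\pi_jy)=0$ for almost every $x\in\RR$. Let $y\to0$ through such points and use the continuity of translation in measure.

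(iii) \emph{A function on $K$ invariant under translation by $\iota(a_j)$ is almost everywhere of the form $h_j\circ\pi_j$.} Indeed, a character of $K$ restricts on $\iota(\RR)$ to $\exp(2\pi i\xi x)$ for some real $\xi$. If it is trivial at $\iota(a_j)$, then $\xi a_j\in\ZZ$, so it factors through $\pi_j$. Hence $\iota(a_j)$ generates a dense subgroup of $\ker\pi_j$.

We prove a) by induction on $n$, the case $n=1$ being clear. The function $\Delta_{a_n}f$ is tight and solves the equation with periods $a_1,\dots,a_{n-1}$. So it equals $g^\RR$ almost everywhere for a tuple $g$ with $g_n=0$. Let $G=g^K$, and let $T$ be the translation of $K$ by $\iota(a_n)$. The tuple $h$ with $h_j=\sum_{l<k}g_j(\cdot+la_n)$ satisfies
\[
h^K=\sum_{l<k}T^lG=S_k,\qquad h^\RR=f(\cdot+ka_n)-f .
\]
By (i), $\nu(|S_k|>2t)\le2\ud(|f|>t)$ for all $k$. Lemma~\ref{lem:schmidt} now gives a measurable $F$ with $G=TF-F$.

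Since $G$ is a sum of functions invariant under $\iota(a_1),\dots,\iota(a_{n-1})$, the function $F$ is a solution for the translations by $\iota(a_1),\dots,\iota(a_n)$. By Theorem~\ref{th:main} and (iii), $F=\sum_jF_j\circ\pi_j$ with measurable $a_j$-periodic $F_j$. Applying (ii) to the tuple $(g_j-\Delta_{a_n}F_j)_j$, we obtain
\[
\Delta_{a_n}(f-F_1-\cdots-F_n)=0\qquad\text{almost everywhere on }\RR .
\]
So $f-\sum_jF_j$ agrees almost everywhere with a measurable $a_n$-periodic function. This proves a).

By \cite[Corollary 2.7]{FHKR}, the equations in b) hold if and only if $f$ is everywhere a sum of arbitrary $a_j$-periodic functions. In that case \eqref{eq:line} holds, so a) gives a measurable decomposition outside a null set. We combine the two decompositions as in the proof of Corollary~\ref{cor:everywhere}.
\end{proof}

Finally, we show that the theorem of Laczkovich and R\'ev\'esz on bounded continuous functions does not extend from the line to the plane.

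\begin{proposition}\label{prop:BC}
Let $a_1=(1,0)$ and $a_2=(\sqrt2,0)$. There is a bounded continuous $f:\RR^2\to\RR$ with $\Delta_{a_1}\Delta_{a_2}f=0$ that is not the sum of a continuous $a_1$-periodic and a continuous $a_2$-periodic function.
\end{proposition}

\begin{proof}
Choose positive integers $p_k,q_k$ with $p_k\to\infty$ and $p_k-q_k/\sqrt2\to0$. Choose continuous functions $\psi_k:\RR\to[0,1]$ with pairwise disjoint supports, such that $\psi_k$ is supported in $(0,2/k)$ and $\psi_k(1/k)=1$. Put
\[
f(x,y)=\sum_{k=1}^\infty\psi_k(y)\Bigl(\cos2\pi p_kx-\cos\frac{2\pi q_kx}{\sqrt2}\Bigr).
\]
Then $|f|\le2$ and $\Delta_{a_1}\Delta_{a_2}f=0$. The expression in parentheses tends to $0$ locally uniformly in $x$, so $f$ is continuous.

Suppose that $f=f_1+f_2$ with $f_j$ continuous and $a_j$-periodic. The continuous function $x\mapsto f_1(x,1/k)-\cos2\pi p_kx$ has both periods $1$ and $\sqrt2$, so it is constant. Therefore
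\[
f_1\Bigl(0,\frac1k\Bigr)-f_1\Bigl(\frac1{2p_k},\frac1k\Bigr)=2\qquad\text{for all }k,
\]
which contradicts the continuity of $f_1$ at the origin.
\end{proof}

\end{document}
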